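\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\co{\mathcal O}
\def\ve{\varepsilon}
\def\bt{\blacktriangle}

\begin{document}

\title[Universal forms and indecomposables: a short proof]
{Universal quadratic forms and indecomposables\\ in the simplest cubic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorems of Kala and Tinkov\'a that list the indecomposable integers in Shanks' simplest cubic fields and bound the ranks of universal quadratic forms over them. The list is obtained by minimizing one linear form, without any fundamental domain, sail, or knowledge of the unit group. The argument also yields diagonal universal forms of smaller rank.
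\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

By Lagrange's theorem, the sum of four squares represents every positive integer. Over a totally real number field, a totally positive quadratic form is accordingly called \emph{universal} if it represents every totally positive integer. Siegel \cite{Si} discovered that a sum of squares can be universal only over $\Q$ and $\Q(\sqrt5)$. His obstruction came from the \emph{indecomposables}, the totally positive integers that are not sums of two others.

In real quadratic fields these elements can be read off from a continued fraction \cite{DS}, and Blomer and Kala \cite{BK} used continued fractions to show that universal forms may need arbitrarily many variables. In degree three, Kala and Tinkov\'a \cite{KT} treated Shanks' \emph{simplest cubic fields} \cite{Sh}. These are the fields $K=\Q(\rho)$ generated by the largest root $\rho$ of
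\[
f(x)=x^3-ax^2-(a+3)x-1,\qquad a\in\Z_{\geq-1}.
\]

The purpose of this article is to give a simpler proof of their main result \cite[Theorem~1.1]{KT} and of the classification \cite[Theorem~1.2]{KT} on which it rests. We work in the order $\Z[\rho]$ for arbitrary $a$, which includes the case $\co_K=\Z[\rho]$ considered there.

\begin{theorem}\label{thm:univ}
Let $a\in\Z_{\geq-1}$. Over the ring $\Z[\rho]$,
\begin{itemize}
\item diagonal universal forms exist in every rank $\geq a^2+3a+9$, and in particular in rank $3(a^2+3a+6)$,
\item no classical universal form has rank less than $\frac{a^2+3a+8}{6}$,
\item for $a\geq21$, no universal form has rank less than $\frac{\sqrt{a^2+3a+8}}{3\sqrt2}$.
\end{itemize}
\end{theorem}

The rank obtained in \cite{KT} is $3(a^2+3a+6)$; the smaller value is a by-product of our proof. To state the classification, put $\mu=1+\rho+\rho^2$ and
\[
\bt=\{-v-w\rho+(v+1)\rho^2\mid v,w\in\Z,\ 0\leq v\leq a,\ v(a+2)+1\leq w\leq(v+1)(a+1)\}.
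\]

\begin{theorem}\label{thm:indec}
Let $a\in\Z_{\geq-1}$. An element of $\Z[\rho]$ is indecomposable if and only if it is the product of a totally positive unit and an element of $\{1,\mu\}\cup\bt$. The latter element is uniquely determined.
\end{theorem}

We know of two earlier proofs. The original one starts from a Shintani fundamental domain \cite{Shi}, supplied by a theorem of Thomas and Vasquez \cite{ThV}. It enumerates the lattice points in two parallelepipeds, discards the decomposable ones, and tests the rest against an explicit element of the codifferent. Kala and Man \cite[Section~2]{KM} later found a more conceptual route through the \emph{sail}, the boundary of the convex hull of the totally positive integers. They count the indecomposables above a face by means of unimodular triangulations, take the faces from Karpenkov's book \cite[Section~22.6]{Kar}, and finish with Pick's formula. Both proofs therefore import the fact that the unit translates of two particular cones cover the totally positive octant.

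\medskip

Our proof of Theorem \ref{thm:indec} quotes no result. Given a totally positive integer, we choose among the unit square multiples of its conjugates an element $\alpha=p+q\rho+r\rho^2$ for which $p+r$ is least. Minimality gives $p\geq q$ and $r\geq q$, so if $q>0$, then
\[
\alpha=q\mu+(p-q)+(r-q)\rho^2
\]
is already a decomposition into elements from the list. Up to symmetry, the only other possibility is that $\alpha$ is a non-negative combination of three fixed units. After removing the integer parts of the coefficients, we find that three integer-valued linear forms are $>-1$, hence $\geq0$. These are exactly the inequalities that define $\bt$. The only calculations needed are the identities displayed in Section \ref{sec:prel}.

\medskip

Several ingredients are borrowed. The three units, the linear form $p+r$ (there a trace against the codifferent), the rotation $T$ below, and the reduction from a cone to a parallelepiped appear in \cite[Sections~4 and~5]{KT}. The second rotation $S$ is used by Gil-Mu\~noz and Tinkov\'a \cite{GMT}. Minimizing a trace over unit multiples is a classical device of reduction theory: it underlies Shintani's theorem, and Leibak, Porter, and Ling \cite{LPL} studied it for the ordinary trace in the simplest cubic fields. Our contribution is to combine these so that the decomposition of an arbitrary element can be read off directly (Proposition \ref{pr:normal}). In Section \ref{sec:forms} we deduce Theorem \ref{thm:univ} using the same two classical facts about forms over $\Z$ that lie behind \cite{KT}. The argument for the lower bounds is Yatsyna's \cite{Ya}, as adapted in \cite[Section~7]{KT}.

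\section{Preliminaries}\label{sec:prel}

Fix $a\in\Z_{\geq-1}$ and let $\co=\Z[\rho]$. From $f(-1)=1$, $f(0)=-1$, and $f(1)=-2a-3\neq0$ we see that $f$ is irreducible with three real roots, and that $\rho$ and $1+\rho$ are units of $\co$. An element of $K$ is \emph{totally positive} if all its conjugates are positive, and $\co^+$ is the set of such elements in $\co$. An element of $\co^+$ is \emph{indecomposable} if it is not the sum of two elements of $\co^+$. Multiplication by a totally positive unit of $\co$ preserves this property.

\subsection{Two rotations}

Since $(1+x)^3f\left(-\frac1{1+x}\right)=-f(x)$, the field $K$ has an automorphism $\sigma$ of order $3$ with
\[
\sigma(\rho)=-\frac1{1+\rho},\qquad \sigma(1+\rho)=\frac{\rho}{1+\rho}.
\]
It preserves $\co$ and the group $U$ generated by $-1$, $\rho$, and $1+\rho$. Thus the maps $\alpha\mapsto\ve^2\sigma^k(\alpha)$ with $\ve\in U$ and $k\in\Z$ form a group $G$ of $\Q$-linear maps that preserve $\co$ and $\co^+$. We shall use two of them,
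\[
T\alpha=\rho^2\sigma(\alpha)\qquad\text{and}\qquad S\alpha=(1+\rho)^2\sigma(\alpha).
\]
The first one permutes the totally positive units
\[
e_1=1,\qquad e_2=\rho^2,\qquad e_3=\frac{\rho^2}{(1+\rho)^2}
\]
cyclically: $Te_i=e_{i+1}$, with indices modulo $3$. The second one is given by
\begin{equation}\label{eq:S}
S(p+q\rho+r\rho^2)=p(1+\rho)^2-q(1+\rho)+r=(p-q+r)+(2p-q)\rho+p\rho^2.
\end{equation}
In particular, $S\mu=\mu$. Note also that $\mu\in\co^+$, because
\begin{equation}\label{eq:mu}
2\mu=1+\rho^2+(1+\rho)^2.
\end{equation}

\subsection{Coordinates}

The identity
\[
(1+x)^2\left((a+2)x^2-(a^2+3a+3)x-(a+1)\right)-x^2=\left((a+2)x+a+1\right)f(x)
\]
shows that $e_3=-(a+1)-(a^2+3a+3)\rho+(a+2)\rho^2$. As $a^2+3a+3>0$, the units $e_1,e_2,e_3$ form a basis of $K$ over $\Q$. We write each $\alpha\in K$ in two ways,
\[
\alpha=p+q\rho+r\rho^2=\lambda_1e_1+\lambda_2e_2+\lambda_3e_3,
\]
so that
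\begin{equation}\label{eq:pqr}
p=\lambda_1-(a+1)\lambda_3,\qquad q=-(a^2+3a+3)\lambda_3,\qquad r=\lambda_2+(a+2)\lambda_3.
\end{equation}
Define linear forms on $K$ by
\[
t=\lambda_1+\lambda_2+\lambda_3\qquad\text{and}\qquad x_i=(a+1)\lambda_i-\lambda_{i+1}\quad(i=1,2,3).
\]
The rotation $T$ preserves $t$ and permutes both the $\lambda_i$ and the $x_i$ cyclically. By \eqref{eq:pqr},
\begin{equation}\label{eq:tx}
t=p+r,\qquad x_1=(a+1)p-q-r,\qquad x_2=q+(a+1)r,\qquad x_3=-p.
\end{equation}
Therefore $\alpha\mapsto(t;x_1,x_2,x_3)$ is an isomorphism of additive groups
\begin{equation}\label{eq:iso}
\co\simeq\{(t;x_1,x_2,x_3)\in\Z^4\mid x_1+x_2+x_3=at\},
\end{equation}
with inverse $p=-x_3$, $r=t+x_3$, $q=x_2-(a+1)r$. Finally, applying \eqref{eq:S} once and twice gives
\begin{equation}\label{eq:tS}
t(S\alpha)-t(\alpha)=p-q,\qquad t(S^2\alpha)-t(\alpha)=r-q.
\end{equation}

\section{Indecomposables}\label{sec:indec}

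\subsection{The linear form $t$ and the triangle}

Let us begin with two positivity statements.

\begin{lemma}\label{lem:pos}
If $\alpha\in\co^+$, then $t(\alpha)$ is a positive integer.
\end{lemma}

\begin{proof}
It is an integer by \eqref{eq:tx}. It is positive because $\alpha+T\alpha+T^2\alpha=t(\alpha)(e_1+e_2+e_3)$, where all $T^k\alpha$ and all $e_i$ are positive.
\end{proof}

\begin{lemma}\label{lem:triangle}
The set $\bt$ consists of the elements of $\co$ with $t=1$ and $x_1,x_2,x_3\geq0$. In particular, $T\bt=\bt$ and $\#\bt=\frac{(a+1)(a+2)}2$. Each element of $\bt$ has $\lambda_1,\lambda_2,\lambda_3>0$, and so it is totally positive.
\end{lemma}

\begin{proof}
By \eqref{eq:tx}, the elements of $\co$ with $t=1$ are $-v-w\rho+(v+1)\rho^2$ with $v,w\in\Z$, and they have
\[
x_1=w-v(a+2)-1,\qquad x_2=(v+1)(a+1)-w,\qquad x_3=v.
\]
The inequalities $x_i\geq0$ are thus three of the four that define $\bt$, and they imply the fourth one, $v\leq a$, since $x_1+x_2+x_3=a$. By \eqref{eq:iso}, $\#\bt$ is the number of triples of non-negative integers with sum $a$.

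If an element of $\bt$ had $\lambda_i\leq0$, then $\lambda_{i+1}=(a+1)\lambda_i-x_i\leq0$, and in the same way $\lambda_{i+2}\leq0$. This contradicts $t=1$.
\end{proof}

\subsection{Decomposition of totally positive integers}

The following Proposition is the heart of the article.

\begin{proposition}\label{pr:normal}
Every $\alpha\in\co^+$ can be written as
\begin{equation}\label{eq:normal}
\alpha=n_1\ve_1^2+n_2\ve_2^2+n_3\ve_3^2+\ve^2\beta
\end{equation}
with $n_i\in\Z_{\geq0}$ and $\ve,\ve_i\in U$, where $\beta$ is $0$, $\mu$, an element of $\bt$, or a sum of two elements of $\bt$.
\end{proposition}

\begin{proof}
Since $\sigma(\mu)=(1+\rho)^{-2}\mu$ and $\sigma(\bt)=\rho^{-2}\bt$, the set of elements of the form \eqref{eq:normal} is stable under $G$. By Lemma \ref{lem:pos} we may therefore assume that $t(\alpha)\leq t(g\alpha)$ for all $g\in G$.

\smallskip

\emph{Case 1: some $\lambda_i$ is negative.} Applying a power of $T$, which does not change $t(\alpha)$, we arrange that $\lambda_3<0$. Then $q>0$ by \eqref{eq:pqr}, while $p-q\geq0$ and $r-q\geq0$ by \eqref{eq:tS} and minimality. Write $q=2k+j$ with $k\geq0$ and $j\in\{0,1\}$. By \eqref{eq:mu},
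\[
\alpha=q\mu+(p-q)+(r-q)\rho^2=(p-q+k)+(r-q+k)\rho^2+k(1+\rho)^2+j\mu,
\]
which is of the form \eqref{eq:normal}.

\smallskip

\emph{Case 2: all $\lambda_i$ are non-negative.} Each $e_i$ is the square of an element of $U$, so it is enough to examine $\beta=\alpha-\sum\lfloor\lambda_i\rfloor e_i\in\co$. All $\lambda_i(\beta)$ lie in $[0,1)$. Hence $t(\beta)\in\{0,1,2\}$ and
\[
x_i(\beta)=(a+1)\lambda_i(\beta)-\lambda_{i+1}(\beta)>-1.
\]
As the $x_i(\beta)$ are integers, they are non-negative. If $t(\beta)=0$, then $\beta=0$, and if $t(\beta)=1$, then $\beta\in\bt$ by Lemma \ref{lem:triangle}. If $t(\beta)=2$, then $(x_1(\beta),x_2(\beta),x_3(\beta))$ is a triple of non-negative integers with sum $2a$. Split it into two such triples with sum $a$ each. By \eqref{eq:iso} and Lemma \ref{lem:triangle}, this expresses $\beta$ as a sum of two elements of $\bt$.
\end{proof}

\subsection{The classification}

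\begin{proof}[Proof of Theorem $\ref{thm:indec}$]
Proposition \ref{pr:normal} writes each $\alpha\in\co^+$ as a sum of elements $\ve^2\gamma$ with $\ve\in U$ and $\gamma\in\{1,\mu\}\cup\bt$. All of these lie in $\co^+$, so if $\alpha$ is indecomposable, there is just one summand.

Conversely, $1$ and the elements of $\bt$ have $t=1$, and so they are indecomposable by Lemma \ref{lem:pos}. Suppose that $\mu=\alpha+\beta$ with $\alpha,\beta\in\co^+$. As $S\mu=\mu$, we have $t(S^k\alpha)+t(S^k\beta)=t(\mu)=2$, and thus $t(S^k\alpha)=1$, for every $k$. Then \eqref{eq:tS} gives $p=q=r$, so that $1=t(\alpha)=2p$, which is absurd.

For the uniqueness, let $\eta$ be a totally positive unit. By \eqref{eq:mu} and Lemma \ref{lem:pos} we have $2t(\eta\mu)\geq3$, so $\eta\mu\notin\{1\}\cup\bt$. Next, let $\gamma\in\bt$ and $\eta\gamma\in\{1\}\cup\bt$. Then $1=t(\eta\gamma)=\sum\lambda_i(\gamma)t(\eta e_i)$ is an average, with positive weights, of the positive integers $t(\eta e_i)$. Hence $t(\eta e_i)=1=t(e_i)$ for all $i$. So the non-zero form $t$ vanishes on $(\eta-1)K$, and $\eta=1$.
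\end{proof}

\section{Ranks of universal forms}\label{sec:forms}

A quadratic form $Q=\sum_{1\leq i\leq j\leq m}c_{ij}X_iX_j$ of rank $m$ with $c_{ij}\in\co$ is \emph{universal} if its values on $\co^m\setminus\{0\}$ are precisely the elements of $\co^+$. It is \emph{classical} if $c_{ij}\in2\co$ whenever $i<j$, and \emph{diagonal} if these coefficients vanish.

We need two standard results over $\Z$.

\begin{enumerate}
\item[(A)] (Mordell \cite{Mo}, Ko \cite{Ko}.) A positive definite form in $k\leq5$ variables with integral Gram matrix is a sum of $k+3$ squares of linear forms with integer coefficients.
\item[(B)] (See \cite[Section 4.10]{Ma}.) In a positive definite $\Z$-lattice with integer-valued bilinear form, the vectors of norm $2$ form a root system. Its irreducible components are of types $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, which contain $k(k+1)/2$, $k(k-1)$, $36$, $63$, $120$ pairs $\pm u$ of roots, respectively.
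\end{enumerate}

\begin{proof}[Proof of Theorem $\ref{thm:univ}$]
\emph{The construction.} Consider the diagonal form
\begin{equation}\label{eq:form}
X_1^2+\dots+X_6^2+\mu X_7^2+\sum_{\gamma\in\bt}\gamma\left(Y_\gamma^2+Z_\gamma^2\right)
\end{equation}
of rank $7+(a+1)(a+2)=a^2+3a+9$, and write $\alpha\in\co^+$ as in \eqref{eq:normal}. In the manner of \cite{KY}, apply (A) to $\sum n_iW_i^2$, omitting the terms with $n_i=0$, and substitute $W_i=\ve_i$. This shows that $\sum n_i\ve_i^2$ is a sum of six squares in $\co$. The remaining variables represent $\ve^2\beta$, so \eqref{eq:form} is universal. Adding further squares gives every larger rank, including $3(a^2+3a+6)$, since the difference $2a^2+6a+9$ is positive.

\smallskip

\emph{The lower bounds.} By Lemma \ref{lem:triangle}, the set $\bt\cup\{e_1,e_2,e_3\}$ consists of
\[
n=\frac{(a+1)(a+2)}2+3=\frac{a^2+3a+8}2
\]
distinct elements of $\co^+$ with $t=1$. Let $Q$ be universal of rank $m$, and let $u_1,\dots,u_n\in\co^m$ represent these elements. By Lemma \ref{lem:pos}, $h=t\circ Q$ is a positive definite, integer-valued quadratic form on the $\Z$-lattice $\co^m$ of rank $R=3m$. We have $h(u_i)=1$, and $u_i\neq\pm u_j$ for $i\neq j$ because $Q(u_i)\neq Q(u_j)$. Let $b$ be the symmetric bilinear form with $b(u,u)=h(u)$.

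If $Q$ is classical, then $b$ is integer-valued. For $i\neq j$ the Cauchy--Schwarz inequality gives $|b(u_i,u_j)|<1$, so the $u_i$ are pairwise orthogonal. Hence $m\geq n/3$, which is the second claim.

In general, $2b$ is integer-valued, and the $u_i$ have norm $2$ with respect to it. By (B), a component of rank $k$ contains at most $k\max(k,15)$ pairs of roots. The ranks of the components add up to at most $R$, so $n\leq R\max(R,15)$. If $a\geq21$, then $n\geq256>15^2$, which forces $R>15$ and $n\leq R^2$. Thus $m\geq\sqrt n/3$, which is the third claim.
\end{proof}

Let us finally note that for $a\geq1$ the variables $Z_\gamma$ in \eqref{eq:form} can be dropped. Indeed, suppose that in Case 2 of Proposition \ref{pr:normal} the two triples both equal $(y_1,y_2,y_3)$. Then $2y_i=x_i(\beta)<a+1$, so $y_i\leq a/2$ for all $i$, and at least two of the $y_i$ are positive. Changing these two entries by $(+1,-1)$ in one triple and by $(-1,+1)$ in the other writes $\beta$ as a sum of two distinct elements of $\bt$. This gives a diagonal universal form of rank $\frac{a^2+3a+16}2$.

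\begin{thebibliography}{GMT}

\bibitem[BK]{BK} V. Blomer and V. Kala, \emph{Number fields without $n$-ary universal quadratic forms}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 239--252.

\bibitem[DS]{DS} A. Dress and R. Scharlau, \emph{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory \textbf{14} (1982), 292--306.

\bibitem[GMT]{GMT} D. Gil-Mu\~noz and M. Tinkov\'a, \emph{Indecomposables of simplest cubic fields with a defining root of prime index higher than $3$}, preprint, arXiv:2612.44707.

\bibitem[KM]{KM} V. Kala and S. H. Man, \emph{Sails for universal quadratic forms}, arXiv:2403.18390.

\bibitem[KT]{KT} V. Kala and M. Tinkov\'a, \emph{Universal quadratic forms, small norms and traces in families of number fields}, Int. Math. Res. Not. IMRN (2023), 7541--7577; arXiv:2005.12312.

\bibitem[KY]{KY} V. Kala and P. Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.

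\bibitem[Kar]{Kar} O. Karpenkov, \emph{Geometry of Continued Fractions}, 2nd ed., Springer, 2022.

\bibitem[Ko]{Ko} C. Ko, \emph{On the representation of a quadratic form as a sum of squares of linear forms}, Quart. J. Math. Oxford \textbf{8} (1937), 81--98.

\bibitem[LPL]{LPL} A. Leibak, C. Porter, and C. Ling, \emph{Unit reducible fields and perfect unary forms}, J. Th\'eor. Nombres Bordeaux \textbf{35} (2023), 867--895.

\bibitem[Ma]{Ma} J. Martinet, \emph{Perfect Lattices in Euclidean Spaces}, Springer, 2003.

\bibitem[Mo]{Mo} L. J. Mordell, \emph{A new Waring's problem with squares of linear forms}, Quart. J. Math. Oxford \textbf{1} (1930), 276--288.

\bibitem[Sh]{Sh} D. Shanks, \emph{The simplest cubic fields}, Math. Comp. \textbf{28} (1974), 1137--1152.

\bibitem[Shi]{Shi} T. Shintani, \emph{On evaluation of zeta functions of totally real algebraic number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 393--417.

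\bibitem[Si]{Si} C. L. Siegel, \emph{Sums of $m$-th powers of algebraic integers}, Ann. of Math. \textbf{46} (1945), 313--339.

\bibitem[ThV]{ThV} E. Thomas and A. T. Vasquez, \emph{On the resolution of cusp singularities and the Shintani decomposition in totally real cubic number fields}, Math. Ann. \textbf{247} (1980), 1--20.

\bibitem[Ya]{Ya} P. Yatsyna, \emph{A lower bound for the rank of a universal quadratic form with integer coefficients in a totally real number field}, Comment. Math. Helv. \textbf{94} (2019), 221--239.

\end{thebibliography}

\end{document}
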